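\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=black}

\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\bt{\bullet}
\newcommand\co{\colon\thinspace}
\newcommand\Lim{\varprojlim}
\newcommand\id{\mathrm{id}}
\newcommand\ctr{\mathrm{ctr}}
\newcommand\bE{\mathbb{E}}
\newcommand\bF{\mathbb{F}}
\newcommand\bT{\mathbb{T}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\fD{\mathfrak{D}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\Def{\mathfrak{Def}}
\newcommand\Del{\mathfrak{Del}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\Tens{\mathrm{Tens}}
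\newcommand\map{\mathrm{map}}
\newcommand\Fil{\mathrm{Fil}}
\newcommand\gr{\mathrm{gr}}
\newcommand\cone{\mathrm{cone}}
\newcommand\rH{\mathrm{H}}
\newcommand\rZ{\mathrm{Z}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\DDer{\underline{\mathrm{Der}}}
\newcommand\RHom{\mathbf{R}\HHom}
\newcommand\RDer{\mathbf{R}\DDer}
\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\mc{MC}
\DeclareMathOperator\Gg{Gg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\begin{document}

\begin{abstract}
Pridham showed that derived derivations govern the contraderived deformations of algebras over dg (pr)operads, for (pro-)Artinian bases over a field of characteristic $0$. We remove the hypotheses on the characteristic, the base and the (pr)operad. For an algebra over any coloured prop, defined over any commutative ring, contraderived deformations over all bounded nilpotent thickenings form a homogeneous functor. Its tangent complex is the shifted complex of derived derivations, and it is the universal homogeneous functor under derived deformations. Over Artinian bases of positive or mixed characteristic, it is thus governed by a partition Lie algebra. The proof realises contraderived categories as categories of Postnikov-completed descent data.
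\end{abstract}

\title[Contraderived deformations over arbitrary thickenings]{Derived derivations govern contraderived deformations over arbitrary nilpotent thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $A$ be an algebra over a dg operad $\cP$, defined over a field $k$ of characteristic $0$. When $\cP$ and $A$ are connective, Hinich \cite{Hin} showed that the differential graded Lie algebra (DGLA) $\RDer_{\cP}(A,A)$ controls the derived deformations of $A$. For unbounded $A$, derived deformations can fail the gluing condition, homogeneity, which holds for every functor coming from a DGLA \cite[Example 4.3]{Hin}. Pridham found that the DGLA always controls the \emph{contraderived} deformations, whose underlying dg modules need only be projective as graded modules \cite[Theorem 2.11]{Pri}. More generally, \cite[Theorem 3.19]{Pri} treats morphisms from the cobar construction of a connected dg co(pr)operad to any coloured dg (pr)operad $\cQ$, using an enlargement $\cQ^{\ctr}(R)$ of $\cQ\ten R$ by Maurer--Cartan elements.

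In these theorems the base $R$ must be (pro-)Artinian over a field of characteristic $0$. The construction uses the splitting $R=k\oplus\m$, and the proofs use polynomial de Rham forms, exponentials and Koszul duality for DGLAs. They do not apply in characteristic $p$, to lifts from $\bF_p$ to $\bZ/p^n$ or from $\bZ$ to truncations of the sphere spectrum, or to deformations of a family. In characteristic $p$, the DGLA of derived derivations does not even determine the deformation functor (Remark \ref{charprmk}).

We treat all these situations together. Let $B$ be any commutative ring, and let $R\to B$ be a bounded nilpotent thickening of connective $\bE_\infty$-algebras over some $\Lambda$. No finiteness, flatness or splitting is assumed. Given a presentable $\Lambda$-linear tensor category $\cQ$, write $\cQ_R$ for its base change to $R$, and set
\[
 \cQ^{\ctr}(R):=\Lim_{[m]\in\Delta}\ \Lim_n\ \cQ_{\tau_{\le n}C^m(R)},\qquad C^m(R):=\underbrace{B\ten_R\ldots\ten_RB}_{m+1}.
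\]
Without the Postnikov truncations, this would be the ordinary descent formula for $\cQ_R$. With them, it produces contraderived categories. If $\cQ$ is the derived category and $R$ is a simplicial ring, Corollary \ref{comparecor} identifies $\cQ^{\ctr}(R)$ with the category of graded-projective dg $R$-modules whose reductions lie in the derived category of $B$; this last condition is empty when $B$ is a field. In characteristic $0$, the same formula recovers Pridham's construction (Remark \ref{char0rmk}).

Our main result is Theorem \ref{mainthm}. For any coloured prop $\cP$ and any $\cP$-algebra $A$ in $\cQ_B$, it shows that deformations of $A$ in $\cQ^{\ctr}(R)$ form a homogeneous functor $\Def^{\ctr}_{\cP}(A,R)$ of $R$. Every small extension $R'\to R$ by a $B$-module $M$ gives a fibre sequence
\[
 \Def^{\ctr}_{\cP}(A,R')\to\Def^{\ctr}_{\cP}(A,R)\to\Omega^{\infty}\bigl(\RDer_{\cP}(A,A\ten_BM)[2]\bigr),
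\]
and the functor is universal among homogeneous functors receiving a map from derived deformations. On Artinian bases, in equal or mixed characteristic, it is therefore governed by a partition Lie algebra structure on $\RDer_{\cP}(A,A)[1]$ (Corollary \ref{liecor}). The central step is Theorem \ref{homogthm}, which proves homogeneity of the descent formula directly, with no use of Koszul duality.

For algebras over dg operads, Theorem \ref{mcthm} makes the result explicit. In every characteristic, equivalence classes of contraderived deformations are Maurer--Cartan elements modulo gauge. We do not obtain cochain-level formulae for the partition Lie operations. In characteristic $0$, the identification of the Lie algebra with a convolution DGLA is Pridham's theorem, which we do not reprove.

\subsubsection*{Relation with other work}

The closest result is \cite{Pri}, where the universal property also appears in the Artinian characteristic $0$ case \cite[Remark 3.22]{Pri}. Related deformation problems for algebras over props and for dg operads are studied, again in that case, by Ginot and Yalin \cite{GY} and by Harpaz and Hoang \cite{HH}. Deformations of dg modules over Artinian bases are treated in \cite{ELO} and \cite[\S 5.2]{DAGX}. In positive characteristic, Verstraete \cite{Ver} develops Maurer--Cartan theory for mapping spaces of monochrome operads, which keep the underlying complex fixed.

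The idea that gluing is repaired by enlarging the derived category is also present in the ind-coherent modules of Lurie \cite[\S 3]{DAGX} and Gaitsgory--Rozenblyum \cite{GR}, and in the pro-coherent modules of \cite{BCN,BMN}, all under finiteness hypotheses. Theorem \ref{homogthm} is an explicit form, over any base, of Lurie's completion of a $1$-proximate formal moduli problem \cite[\S 5.1]{DAGX}; compare also the quotients by formal groupoids in \cite{GR}. Totalising a functor over an Amitsur complex is familiar from Carlsson's derived completion \cite{Car} and Goodwillie's functors $T_n$ \cite{Goo}, and Proposition \ref{descentprop} is a non-linear version of Mathew's descendability argument \cite{Mat}. Theorem \ref{milnorthm} adapts Milnor's patching argument \cite[\S 2]{Mil}; other versions for complexes are in \cite{BB,CL}.

The classification of formal moduli problems by partition Lie algebras is due to Brantner and Mathew \cite{BM}. It has been extended to coherent bases in \cite{BMN}, and to non-Artinian thickenings of a field by Marlasca Aparicio \cite{Mar}. Those theorems take homogeneity as a hypothesis, and it is this hypothesis that we establish.

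\tableofcontents

\subsubsection*{Notation}

We work with $\infty$-categories, so limits and tensor products are derived, except for the explicit dg objects of \S\S\ref{dgsn} and \ref{mcsn}. Spaces are allowed to be large. We grade homologically, write $M[1]$ for the suspension, and use upper indices for the opposite grading. A connective object is \emph{bounded} if $\pi_i=0$ for $i\gg0$. We write $S\oplus N$ for the trivial square-zero extension of $S$ by $N$, and $\Tot$ for the limit of a cosimplicial object.

A \emph{monomorphism} of spaces is the inclusion of a union of components. A morphism in an $\infty$-category is a monomorphism if each functor $\map(Z,-)$ sends it to one. Monomorphisms are stable under limits and composition, and if $g$ and $g\circ f$ are monomorphisms then so is $f$.

\section{Background results}

Fix a connective $\bE_\infty$-ring $\Lambda$, an ordinary commutative ring $B$ and a morphism $\Lambda\to B$. A useful example to keep in mind is $\bZ\to\bF_p$.

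\subsection{Thickenings and homogeneous functors}\label{thicksn}

\begin{definition}
A \emph{thickening} is a connective $\bE_\infty$-$\Lambda$-algebra $R$ with a $\Lambda$-algebra map $R\to B$ such that $\pi_0R\to B$ is surjective with nilpotent kernel. Write $\cN$ for the $\infty$-category of thickenings, and $\cN^{\flat}$ for the full subcategory of bounded ones.

A \emph{Milnor square} is a pullback $R=S\by_UT$ of thickenings with $\pi_0S\to\pi_0U$ surjective. A \emph{small extension} of $R$ by a connective $B$-module $M$ is a projection
\[
 R\by_{B\oplus M[1]}B\to R,
\]
formed from the zero section $B\to B\oplus M[1]$ and any morphism $R\to B\oplus M[1]$ in $\cN$.
\end{definition}

The category $\cN$ has terminal object $B$, and is closed under pushouts, Postnikov truncations and the pullbacks above.

\begin{remark}\label{variantrmk}
We also use two \emph{variants} of $\cN$, and their combination. If $\Lambda$ is an ordinary ring, we may use animated (i.e.\ simplicial commutative) $\Lambda$-algebras. If $\Lambda$ is a complete local Noetherian ring with residue field $B$, we may require each $\pi_iR$ to have finite length; the bounded objects are then called Artinian. The variants have the same closure properties, and their forgetful functors to $\cN$ preserve these constructions. The results of \S\S\ref{thicksn} and \ref{descentsn} hold for them with the same proofs.
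\end{remark}

The following is a standard argument; compare \cite[Lemma 1.1.20]{DAGX}.

\begin{lemma}\label{factorlemma}
Every $\pi_0$-surjection $S\to U$ in $\cN^{\flat}$ is a finite composite of small extensions by bounded modules.
\end{lemma}
\begin{proof}
Let $I$ be the fibre, let $J:=\ker(\pi_0S\to B)$, and take $n$ minimal with $\pi_nI\neq0$. By \cite[Theorem 7.4.3.1]{HA}, or \cite[Proposition 25.3.6.1]{SAG} in the animated case, the cotangent complex $L_{U/S}$ is $(n+1)$-connective and $U\ten_SI[1]\to L_{U/S}$ is an isomorphism on $\pi_{n+1}$. For $N:=\pi_nI/J\pi_nI$, we thus have an $S$-linear derivation $U\to B\oplus N[n+1]$. It defines a small extension $U'\to U$ through which $S\to U$ factors, and the map $I\to N[n]$ on fibres is the quotient map on $\pi_n$. The fibre of $S\to U'$ therefore has the same homotopy groups as $I$, except that $\pi_nI$ is replaced by $J\pi_nI$. As $J$ is nilpotent and $I$ is bounded, the process terminates.
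\end{proof}

\begin{definition}
Let $\cO$ be an $\infty$-category with small limits. A functor $F\co\cN^{\flat}\to\cO$ is \emph{homogeneous} (resp.\ \emph{subhomogeneous}) if
\[
 F(S\by_UT)\to F(S)\by_{F(U)}F(T)
\]
is an equivalence (resp.\ a monomorphism) for all Milnor squares in $\cN^{\flat}$.

We always extend a functor $F$ from $\cN^{\flat}$ to $\cN$ by setting $F(R):=\Lim_nF(\tau_{\le n}R)$.
\end{definition}

\begin{lemma}\label{postlemma}
Take $F\co\cN^{\flat}\to\cO$.
\begin{enumerate}
\item If $\{R_j\}$ is a tower under $R$ in $\cN$ and the connectivity of the fibre of $R\to R_j$ tends to infinity, then $F(R)\simeq\Lim_jF(R_j)$.
\item If $F$ is (sub)homogeneous, then it satisfies the same condition for all Milnor squares in $\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), interchange the limits over $j$ and $n$, noting that $\tau_{\le n}R\simeq\tau_{\le n}R_j$ for $j\gg0$. For (2), apply (1) to $R_j:=\tau_{\le j}S\by_{\tau_{\le j}U}\tau_{\le j}T$.
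\end{proof}

\begin{lemma}\label{monolemma}
\begin{enumerate}
\item A map of cosimplicial objects of $\cO$ which is a monomorphism in each level and an equivalence in level $0$ induces an equivalence on $\Tot$.
\item If $F$ is subhomogeneous, then $\Tot F$ sends any cosimplicial Milnor square in $\cN$ whose level $0$ is the constant square on $B$ to a pullback.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to prove (1) for spaces. Each fibre of the map on $\Tot$ is the limit of a cosimplicial diagram of levelwise fibres. These are empty or contractible, and all receive a map from the contractible fibre in level $0$, so all are contractible. Part (2) follows from (1) and Lemma \ref{postlemma}.
\end{proof}

\subsection{Tangent spectra}\label{tangentsn}

Let $F$ be a subhomogeneous functor to spaces. Given $S\in\cN$, $x\in F(S)$ and a connective $S$-module $N$, let $T(S,x,N)$ be the fibre of $F(S\oplus N)\to F(S)$ over $x$, pointed by the zero section.

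A fibre sequence $N'\to N\to N''$ of connective modules gives a Milnor square $S\oplus N'=(S\oplus N)\by_{S\oplus N''}S$. Since monomorphisms induce equivalences on loop spaces, $\Omega T(S,x,-)$ preserves such fibre sequences. This justifies the following definition.

\begin{definition}
For a bounded below $S$-module $N$, let $\bT(S,x,N)$ be the spectrum whose $n$th space is $\Omega T(S,x,N[n+1])$ for $n\gg0$. It is functorial in the triple $(S,x,N)$, and exact in $N$.
\end{definition}

\begin{lemma}\label{tangentlemma}
\begin{enumerate}
\item For connective $N$, the natural map $T(S,x,N)\to\Omega^{\infty}\bT(S,x,N)$ is a monomorphism.
\item For $f\co S\to S'$ in $\cN$ and a bounded below $S'$-module $N$, the natural map $\bT(S,x,N)\to\bT(S',f(x),N)$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use the Milnor square $S\oplus N=S\by_{S\oplus N[1]}S$. For (2), use the Milnor squares $S\oplus N[n]=(S'\oplus N[n])\by_{S'}S$ for $n\gg0$, and take loop spaces.
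\end{proof}

\subsection{Filtered algebras and Amitsur complexes}

A filtered module $X$ is a diagram $\ldots\to\Fil^1X\to\Fil^0X$ of $\Lambda$-modules, and a filtered algebra is an $\bE_\infty$-algebra for the Day convolution product. The functors $\Fil^0$ and $\gr$ are symmetric monoidal and preserve colimits. We refer to the grading on $\gr X$ as weight. The left adjoint to $\Fil^0$, which is also symmetric monoidal, gives a module or algebra the \emph{trivial} filtration, with $\Fil^j=0$ for $j>0$.

\begin{definition}
A \emph{filtered thickening} is a filtered algebra $X$ over the trivially filtered algebra $B$, such that $\Fil^0X$ is a thickening, each $\Fil^jX$ is connective, and the connectivity of $\Fil^jX$ tends to infinity. Set $q_jX:=\Fil^0X/\Fil^{j+1}X$.
\end{definition}

\begin{lemma}\label{pushoutlemma}
Filtered thickenings are closed under pushouts. So are those for which $\Fil^jX$ is $1$-connective for all $j\ge1$.
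\end{lemma}
\begin{proof}
The module $\Fil^j(X\ten Y)$ is a colimit of modules $\Fil^aX\ten\Fil^bY$ with $a+b\ge j$, so the connectivity conditions pass to tensor products over $\Lambda$. They also pass to geometric realisations: a simplicial connective module whose terms in levels $\le n$ are $n$-connective has $n$-connective realisation. Now compute pushouts by bar constructions.
\end{proof}

\begin{lemma}\label{sqzlemma}
For a filtered thickening $X$, the $q_jX$ form a tower of thickenings under $\Fil^0X$. For $j\ge1$ there are Milnor squares, natural in $X$,
\[
 q_jX\simeq q_0X\by_{q_0X\oplus\gr^jX[1]}q_{j-1}X.
\]
\end{lemma}
\begin{proof}
Filtered modules with $\Fil^i=0$ for all $i>j$ form a localisation of the category of filtered modules. The localisation functor $X\mapsto X_{\le j}$ has $\Fil^0X_{\le j}=q_jX$. Its kernel consists of the objects with $\gr^i=0$ for all $i\le j$, which form a tensor ideal, so the localisation is symmetric monoidal \cite[Proposition 2.2.1.9]{HA}. This gives the tower.

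Work now in the localised category, where an object vanishes as soon as its weights $\le j$ do. The fibre $I$ of $X_{\le j}\to X_{\le j-1}$ has weight $j$, and the fibre of $X_{\le j}\to X_{\le0}$ has weights $\ge1$, so $I\simeq I\ten_{X_{\le j}}X_{\le0}$. Hence the pushout square defining
\[
 W:=X_{\le0}\ten_{X_{\le j}}X_{\le j-1}
\]
is also a pullback square. The algebra $W$ is augmented over $X_{\le0}$, with augmentation ideal $I[1]$. As $2j>j$, all higher tensor powers of $I[1]$ vanish. The natural maps from the free $X_{\le0}$-algebra on $I[1]$ to $W$ and to $X_{\le0}\oplus I[1]$ are therefore both equivalences. Now apply $\Fil^0$ to the square.
\end{proof}

\begin{definition}
For an algebra $E$ over $B$, possibly filtered or graded, the \emph{Amitsur complex} $C^{\bt}(E)$ is the \v Cech conerve of $E\to B$, so $C^m(E)=B^{\ten_E(m+1)}$. If $E$ is non-negatively graded, write $K^{\bt}(E)$ for the \v Cech conerve of $E\to E_0$, regarded as a cosimplicial graded $E_0$-algebra via $E_0\to E$.
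\end{definition}

\begin{lemma}\label{gradedlemma}
Let $E$ be a non-negatively graded algebra over $B$ with each $E_j$ connective.
\begin{enumerate}
\item There is an equivalence $C^{\bt}(E)\simeq C^{\bt}(E_0)\ten_{E_0}K^{\bt}(E)$, natural in $E$.
\item For any exact functor $\Phi$ from bounded below $E_0$-modules to spectra, the map $\Phi(E_j)\to\Tot\Phi(K^{\bt}(E)_j)$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
As an $E$-algebra, $B$ is the coproduct of $B\ten_{E_0}E$ and $E_0$. Taking $(m+1)$-fold coproducts gives (1).

The partial totalisation $\Tot_n$ is a limit over the non-empty subsets of $\{0,\ldots,n\}$. So the fibre of $E\to\Tot_nK^{\bt}(E)$ is $I^{\ten_E(n+1)}$, where $I$ is the fibre of $E\to E_0$, and this has weights $>n$. Thus $E_j\simeq\Tot_nK^{\bt}(E)_j$ for all $n\ge j$. Since $\Phi$ commutes with the finite limits $\Tot_n$, (2) follows.
\end{proof}

\subsection{Tensor categories and algebras}

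Write $\Tens$ for the $\infty$-category of \emph{tensor categories}, by which we mean commutative $\Mod_{\Lambda}$-algebras in cocomplete $\infty$-categories and colimit-preserving functors \cite[\S 4.8.1]{HA}. They are stable, and their limits are computed on underlying $\infty$-categories. Monomorphisms in $\Tens$ are just the fully faithful tensor functors, because an exact functor inducing monomorphisms on mapping spaces is fully faithful.

\begin{definition}
An \emph{algebraic structure} $\cP$ is a functor $\Alg_{\cP}$ from $\Tens$ to spaces which preserves small limits, and for which $\Alg_{\cP}(\cC)$ has small loop spaces whenever $\cC$ is presentable. Points of $\Alg_{\cP}(\cC)$ are called $\cP$-algebras in $\cC$.
\end{definition}

\begin{examples}\label{structex}
\begin{enumerate}
\item Any presentable tensor category $\cP$ gives the structure $\Alg_{\cP}:=\map_{\Tens}(\cP,-)$. This includes homotopy algebras over any coloured $\Lambda$-linear prop: take $\cP$ to be its category of modules with Day convolution, which is generated as a tensor category by the colours. Coloured operads and properads are included through the props they generate in the derived sense.
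\item Symmetric sequences in $\Mod_{\Lambda}$ act naturally on tensor categories, by $E\circ X=\bigoplus_n(E(n)\ten X^{\ten n})_{h\Sigma_n}$. For an operad $\cP$, such as a $\Sigma$-cofibrant dg operad, we may take $\Alg_{\cP}(\cC)$ to be the space of $\cP$-modules for this action, as in \cite{BCN,Hau}.
\end{enumerate}
\end{examples}

\begin{lemma}\label{subhomlemma}
For a presentable tensor category $\cQ$, the functor $R\mapsto\cQ_R:=\Mod_R(\cQ)$ from $\cN^{\flat}$ to $\Tens$ is subhomogeneous.
\end{lemma}
\begin{proof}
For a Milnor square $R=S\by_UT$ and $Y\in\cQ_R$, we have $Y\simeq(Y\ten_RS)\by_{Y\ten_RU}(Y\ten_RT)$. Applying $\map(X,-)$ shows that $\cQ_R\to\cQ_S\by_{\cQ_U}\cQ_T$ is fully faithful.
\end{proof}

\section{The contraderived construction by descent}

\subsection{Descent for homogeneous functors}\label{descentsn}

\begin{definition}\label{ctrdef}
Given $F\co\cN^{\flat}\to\cO$, define $F^{\ctr}\co\cN^{\flat}\to\cO$ by
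\[
 F^{\ctr}(R):=\Tot F(C^{\bt}(R))=\Tot\Lim_nF(\tau_{\le n}C^{\bt}(R)).
\]
The co-augmentation $R\to C^{\bt}(R)$ gives a map $\eta_F\co F\to F^{\ctr}$, which is an equivalence at $R=B$.
\end{definition}

\begin{proposition}\label{descentprop}
If $F$ is homogeneous, then $\eta_F$ is an equivalence. If $F$ is subhomogeneous, then $\eta_F$ is an objectwise monomorphism.
\end{proposition}
\begin{proof}
Fix $R\in\cN^{\flat}$. Call a thickening $S$ under $R$ \emph{good} if
\[
 F(S)\to\Tot F(S\ten_RC^{\bt}(R))
\]
is an equivalence (resp.\ a monomorphism). If $R\to S$ factors through $B$, then $S\to S\ten_RB$ has a retraction, so its \v Cech conerve is split and $S$ is good. The functors $-\ten_RC^m(R)$ preserve Milnor squares, so Lemma \ref{postlemma} shows that good objects are closed under the formation of Milnor squares.

By Lemma \ref{factorlemma}, there is a tower $R=R_r\to\ldots\to R_0=B$ with $R_{i+1}=R_i\by_{B\oplus M_i[1]}B$. Regard each of these squares as a diagram under $R$. Then $B$ and $B\oplus M_i[1]$ are good, so by induction $R$ is good.
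\end{proof}

\begin{proposition}\label{recogprop}
Let $F\to G$ be an objectwise monomorphism with $F(B)\simeq G(B)$ and $G$ homogeneous. Then there are canonical equivalences $F^{\ctr}\simeq G^{\ctr}\simeq G$, and $\map(G,H)\simeq\map(F,H)$ for all homogeneous $H$.
\end{proposition}
\begin{proof}
Since $C^0(R)=B$, the first equivalence is Lemma \ref{monolemma}(1). The second is Proposition \ref{descentprop}. On the full subcategory of functors $F$ admitting such a map to some $G$, we thus have an endofunctor $(-)^{\ctr}$ whose essential image consists of the homogeneous functors, with $\eta_{F^{\ctr}}$ and $(\eta_F)^{\ctr}$ both equivalences. By \cite[Proposition 5.2.7.4]{HTT}, it is left adjoint to the inclusion of its essential image.
\end{proof}

\subsection{Homogeneity}

We now show that every subhomogeneous functor has such an embedding. The difficulty is that $C^{\bt}$ does not preserve Milnor squares. We filter the discrepancy, and show that each graded piece disappears on totalising.

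\begin{theorem}\label{homogthm}
If $F\co\cN^{\flat}\to\cO$ is subhomogeneous, then $F^{\ctr}$ is homogeneous.
\end{theorem}
\begin{proof}
Composing with the functors $\map(Z,-)$, we may assume that $F$ takes values in spaces. By Lemma \ref{factorlemma} and pasting of pullback squares, it suffices to treat squares
\[
 R'=R\by_VB,\qquad V:=B\oplus M[1].
\]

\emph{Step 1: filtering the square.} Filter $R$ and $B$ trivially, and filter $V$ by $\Fil^1V=M[1]$ and $\Fil^jV=0$ for $j>1$. By adjunction, the maps from $R$ and $B$ to $V$ are maps of filtered algebras over $B$. Their pullback makes $R'$ a filtered thickening with $\Fil^1R'=M$. Consider the map
\[
 X^{\bt}:=C^{\bt}(R')\longrightarrow Y^{\bt}:=C^{\bt}(R)\by_{C^{\bt}(V)}B
\]
of cosimplicial filtered algebras. For $j\ge1$ we have $\Fil^jY^{\bt}=(\Fil^jC^{\bt}(V))[-1]$, so Lemma \ref{pushoutlemma} shows that all the $X^m$ and $Y^m$ are filtered thickenings. Moreover $X^0=Y^0=B$.

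By definition $\Tot F(\Fil^0X^{\bt})=F^{\ctr}(R')$, while Lemma \ref{monolemma}(2) gives
\[
 \Tot F(\Fil^0Y^{\bt})\simeq F^{\ctr}(R)\by_{F^{\ctr}(V)}F^{\ctr}(B).
\]
By Lemma \ref{postlemma}(1), it is thus enough to show that $\Tot F(q_jX^{\bt})\to\Tot F(q_jY^{\bt})$ is an equivalence for all $j$.

\emph{Step 2: linearising.} For $j=0$, both cosimplicial algebras are $C^{\bt}:=C^{\bt}(R)$. For $j\ge1$, Lemma \ref{monolemma}(2) shows that $\Tot F$ sends the squares of Lemma \ref{sqzlemma} for $X^{\bt}$ and $Y^{\bt}$ to pullbacks. By induction, we therefore need only show that
\[
 \Tot F(C^{\bt}\oplus\gr^jX^{\bt}[1])\to\Tot F(C^{\bt}\oplus\gr^jY^{\bt}[1])
\]
is an equivalence. We check this on the fibres over a point $x=(x^m)_m\in\Tot F(C^{\bt})$. As $\gr^jX^0=0$, Lemmas \ref{tangentlemma}(1) and \ref{monolemma}(1) identify the first fibre with $\Omega^{\infty}\Tot\bT(C^{\bt},x^{\bt},\gr^jX^{\bt}[1])$, and likewise for the second. It thus suffices to show that
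\begin{equation}\label{lineq}
 \Tot\bT(C^{\bt},x^{\bt},\gr^jX^{\bt})\to\Tot\bT(C^{\bt},x^{\bt},\gr^jY^{\bt})
\end{equation}
is an equivalence for all $j\ge1$.

\emph{Step 3: weights $j\ge2$.} Set $E:=\gr R'$ and $E':=\gr V$. Then $E_0=R$, $E'_0=B$ and $E_1\simeq E'_1[-1]=M$, while all higher weights vanish. Apply Lemma \ref{gradedlemma}(1) to the square $E=R\by_{E'}B$. It exhibits $\gr^jX^{\bt}\to\gr^jY^{\bt}$ as the diagonal of a bicosimplicial map
\[
 C^m\ten_RK^l(E)_j\to K^l(E')_j[-1],\qquad([m],[l])\in\Delta\by\Delta,
\]
where $C^m$ acts on the target through $C^m\to B$. This map is compatible with the co-augmentations in the $l$-direction. Limits over $\Delta\by\Delta$ agree with limits over its diagonal, so we may totalise over $l$ first. Lemma \ref{gradedlemma}(2), applied to $E$ and to $E'$ for each fixed $m$, then identifies \eqref{lineq} with
\[
 \Tot\bT(C^{\bt},x^{\bt},C^{\bt}\ten_RE_j)\to\Tot\bT(C^{\bt},x^{\bt},E'_j[-1]).
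\]
For $j\ge2$, both sides vanish.

\emph{Step 4: weight $1$.} For $j=1$, the last map is induced by the multiplication $C^{\bt}\ten_RM\to M$. Let $D^{\bt}:=C^{\bt}\ten_RB$, so that $C^{\bt}\ten_RM=D^{\bt}\ten_BM$, and let $y\in\Tot F(D^{\bt})$ and $\bar x\in F(B)$ be the images of $x$. By Lemma \ref{tangentlemma}(2), our map is equivalent to the map
\[
 \mu\co\Tot\bT(D^{\bt},y^{\bt},D^{\bt}\ten_BM)\to\bT(B,\bar x,M)
\]
induced by $D^{\bt}\to B$. Now $D^{\bt}$ is the \v Cech conerve of $B\to B\ten_RB$, which has a retraction, so $B\to D^{\bt}$ is split. Hence $F(B)\simeq\Tot F(D^{\bt})$, and $y$ is the image of $\bar x$. The splitting also shows that
\[
 \bT(B,\bar x,M)\to\Tot\bT(D^{\bt},y^{\bt},D^{\bt}\ten_BM)
\]
is an equivalence. Its composite with $\mu$ is the identity, so $\mu$ is an equivalence.
\end{proof}

\section{Contraderived dg categories over arbitrary rings}\label{dgsn}

In this section $\Lambda$ is an ordinary ring. A \emph{cdga} will mean a strictly associative, graded-commutative dg $\Lambda$-algebra concentrated in finitely many non-negative chain degrees.

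\subsection{Invariance and patching}

\begin{definition}
For a cdga $R$, let $\cD^{\ctr}(R)$ be the $\infty$-category obtained by localising the category of graded-projective dg $R$-modules at chain homotopy equivalences.
\end{definition}

This is the stable $\infty$-category underlying the dg category with morphism complexes $\HHom_R(X,Y)$, as in \cite[Proposition 1.3.4.5]{HA}. It has direct sums, and $\ten_R$ preserves sums, cones and homotopy equivalences. So it is a tensor category, functorially in $R$ \cite[Proposition 4.1.7.4]{HA}. Restricting to cofibrant dg modules gives a natural fully faithful tensor functor $\Mod_R\to\cD^{\ctr}(R)$. For $R$ Artinian over a field, $\cD^{\ctr}(R)$ is Positselski's contraderived category \cite{Pos}, as used in \cite{Pri}. In general it is Becker's version \cite{Bec}.

For a large infinite cardinal $\kappa$, write $W_R$ for the sum of $\kappa$ copies of every shift of $\cone(\id_R)$. It is contractible. By the Eilenberg swindle, $X\oplus W_R$ is graded-free for any given graded-projective $X$, once $\kappa$ is large enough. If $X$ is also contractible, then $\rZ^0\HHom_R(X,-)$ is exact, so $X$ is projective in the abelian category of dg modules. It is then a summand of $W_R$, and the swindle gives $X\oplus W_R\cong W_R$.

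\begin{proposition}\label{invprop}
A surjective quasi-isomorphism $R\to S$ of cdgas induces an equivalence $\cD^{\ctr}(R)\to\cD^{\ctr}(S)$.
\end{proposition}
\begin{proof}
Let $J$ be the kernel. For full faithfulness, we need $\HHom_R(X,Y\ten_RJ)$ to be acyclic for all graded-projective $X,Y$. The good truncations $\tau_{\ge n}J$ form a finite filtration by dg submodules. Since $J$ is acyclic, each subquotient is a two-term complex whose differential $d$ is an isomorphism. The contraction $d^{-1}$ is $R_0$-linear, and hence $R$-linear for degree reasons. As $\HHom_R(X,Y\ten_R-)$ preserves short exact sequences and contractibility, acyclicity follows.

For essential surjectivity, it suffices to lift a graded-free module $(V\ten_{\Lambda}S,\delta)$, with $V$ a graded free $\Lambda$-module. Lift $\delta$ to an operator $\tilde\delta$ on $V\ten R$ satisfying the Leibniz rule. Then $c:=\tilde\delta^2$ is $R$-linear. Suppose that $c(V)\subset V\ten J_{\ge i}$, as holds for $i=0$, and let $c_i\co V\to V\ten J_i$ be the leading component. The component of $\tilde\delta c=c\tilde\delta$ in $V\ten J_{i-1}$ reads $(\id\ten d)c_i=0$. So $c_i=(\id\ten d)b$ for some $b\co V\to V\ten J_{i+1}$, which we extend $R$-linearly. Replacing $\tilde\delta$ by $\tilde\delta-b$ achieves $c(V)\subset V\ten J_{\ge i+1}$. After finitely many steps, $c=0$.
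\end{proof}

The next result needs no nilpotence hypothesis.

\begin{theorem}\label{milnorthm}
For a strict pullback $R=S\by_UT$ of cdgas with $S\to U$ surjective, the functor
\[
 \cD^{\ctr}(R)\to\cD^{\ctr}(S)\by_{\cD^{\ctr}(U)}\cD^{\ctr}(T)
\]
is an equivalence.
\end{theorem}
\begin{proof}
Applying $\HHom_R(X,Y\ten_R-)$ to the exact sequence $0\to R\to S\oplus T\to U\to0$ gives full faithfulness.

An object of the target is given by graded-projective dg modules $X$ over $S$ and $Y$ over $T$, with a homotopy equivalence $f\co X_U\to Y_U$ between their base changes. The map $X_U\to Y_U\oplus\cone(\id_{X_U})$ is a graded-split injection with contractible, graded-projective cokernel $Z$. It therefore splits, giving $X_U\oplus Z\cong Y_U\oplus\cone(\id_{X_U})$. Adding $W_U$, we obtain an isomorphism $X_U\oplus W_U\cong Y_U\oplus W_U$ whose component $X_U\to Y_U$ is $f$. Replacing $X$ and $Y$ by $X\oplus W_S$ and $Y\oplus W_T$, we may thus assume that $f$ is an isomorphism, and that $X=V\ten S$ and $Y=V'\ten T$ are graded-free.

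Let $P$ be the dg $R$-module $X\by_{Y_U}Y$. It remains to show that $P$ is graded-projective, with $P\ten_RS\cong X$ and $P\ten_RT\cong Y$. For this we forget differentials and follow Milnor. The direct sum of the gluing data $(V\ten S,V'\ten T,f)$ and $(V'\ten S,V\ten T,-f^{-1})$ has gluing map
\[
 \begin{pmatrix}0&-f^{-1}\\ f&0\end{pmatrix}=
 \begin{pmatrix}1&-f^{-1}\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\ f&1\end{pmatrix}
 \begin{pmatrix}1&-f^{-1}\\0&1\end{pmatrix}
\]
on $(V\oplus V')\ten U$. Each factor lifts to an automorphism over $S$, so the sum is isomorphic to the gluing datum induced by $(V\oplus V')\ten R$. The assertions hold for that datum, and they pass to direct summands.
\end{proof}

\subsection{Comparison with descent data}

For a simplicial commutative $\Lambda$-algebra $R$, the shuffle product makes each truncation $\tau_{\le n}NR$ of the normalised complex a cdga. Set
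\[
 \cD^{\ctr}(R):=\Lim_n\cD^{\ctr}(\tau_{\le n}NR).
\]
By Proposition \ref{invprop}, each term inverts trivial fibrations, and hence all weak equivalences by Ken Brown's lemma. We thus obtain a functor on animated $\Lambda$-algebras. For bounded $R$ the tower is eventually constant, again by Proposition \ref{invprop}, and $\Mod_R\to\cD^{\ctr}(R)$ is fully faithful.

\begin{corollary}\label{comparecor}
The functor $\cD^{\ctr}$ preserves pullbacks of bounded animated $\Lambda$-algebras along $\pi_0$-surjections. For bounded animated thickenings $R$, Definition \ref{ctrdef} applied to $R\mapsto\Mod_R$ gives natural equivalences of tensor categories
\[
 \Mod^{\ctr}(R)\simeq\cD^{\ctr}(R)\by_{\cD^{\ctr}(B)}\Mod_B.
\]
If $B$ is a field, then $\Mod^{\ctr}(R)\simeq\cD^{\ctr}(R)$.
\end{corollary}
\begin{proof}
Represent the pullback by a strict pullback $R=S\by_UT$ with $S\to U$ a fibration, and hence levelwise surjective. The map
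\[
 \tau_{\le n}NR\to\tau_{\le n}NS\by_{\tau_{\le n}NU}\tau_{\le n}NT
\]
is surjective, and is a quasi-isomorphism for $n\gg0$. The first statement thus follows from Proposition \ref{invprop} and Theorem \ref{milnorthm}.

So $R\mapsto\cD^{\ctr}(R)\by_{\cD^{\ctr}(B)}\Mod_B$ is homogeneous. It receives a fully faithful functor from $\Mod_R$, which is an equivalence for $R=B$, and we can apply Proposition \ref{recogprop}. Over a field every complex is cofibrant, which gives the last statement.
\end{proof}

\section{Deformations of algebras over props}

\subsection{Derived derivations govern contraderived deformations}

Let $\Lambda$ again be arbitrary. Fix an algebraic structure $\cP$, a presentable tensor category $\cQ$ and an algebra $A\in\Alg_{\cP}(\cQ_B)$. Write $\cQ^{\ctr}$ for the result of applying Definition \ref{ctrdef} to $R\mapsto\cQ_R$.

\begin{definition}
For $R\in\cN^{\flat}$, the spaces of \emph{derived} and \emph{contraderived deformations} of $A$ are
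\begin{align*}
 \Def_{\cP}(A,R)&:=\Alg_{\cP}(\cQ_R)\by_{\Alg_{\cP}(\cQ_B)}\{A\},\\
 \Def^{\ctr}_{\cP}(A,R)&:=\Alg_{\cP}(\cQ^{\ctr}(R))\by_{\Alg_{\cP}(\cQ_B)}\{A\}.
\end{align*}
Given a section $B\to R$ in $\cN$, let $G_A(R)$ be the loop space of $\Def_{\cP}(A,R)$ at $A\ten_BR$, i.e.\ the group of automorphisms of $A\ten_BR$ lifting the identity of $A$.

For a bounded connective $B$-module $M$, the spectrum of \emph{derived derivations} is
\[
 \RDer_{\cP}(A,A\ten_BM):=\bT(B,A,M)[-1],
\]
where $\bT$ is formed for the subhomogeneous functor $R\mapsto\Alg_{\cP}(\cQ_R)$. Its $n$th space is $G_A(B\oplus M[n])$.
\end{definition}

\begin{remark}\label{derrmk}
This is the usual notion, and involves no contraderived categories. For an operad $\cP$, an endomorphism of $A\ten_B(B\oplus M)$ lifting the identity is automatically invertible. By adjunction it amounts to a $\cP$-algebra section of $A\oplus(A\ten_BM)\to A$, that is, a derivation.

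For a prop, freely adjoining a colour $c$ multiplies $\Alg_{\cP}(\cC)$ by the space of objects of $\cC$, and so adds a factor $\RHom(A(c),A(c)\ten_BM)$ to the derived derivations. Attaching a generating operation $u\to v$ of degree $n$, for tensor products $u,v$ of colours, amounts to choosing a null-homotopy of its boundary. This contributes a fibre $\RHom(A(u),A(v)\ten_BM)[-n-1]$. For a cobar construction, these are the terms of the augmented convolution complex of \cite[Definition 3.11]{Pri}.
\end{remark}

\begin{theorem}\label{mainthm}
Take any morphism from a connective $\bE_\infty$-ring $\Lambda$ to a commutative ring $B$, any presentable $\Lambda$-linear tensor category $\cQ$, any algebraic structure $\cP$ (such as a coloured operad, properad or prop), and any $\cP$-algebra $A$ in $\cQ_B$.
\begin{enumerate}
\item The functor $\Def^{\ctr}_{\cP}(A,-)$ on $\cN^{\flat}$ is homogeneous, and there are natural equivalences
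\[
 \Def^{\ctr}_{\cP}(A,B\oplus M)\simeq\Omega^{\infty}\bigl(\RDer_{\cP}(A,A\ten_BM)[1]\bigr).
\]
Each small extension $R'\to R$ by $M$ in $\cN^{\flat}$ gives a fibre sequence
\[
 \Def^{\ctr}_{\cP}(A,R')\to\Def^{\ctr}_{\cP}(A,R)\to\Omega^{\infty}\bigl(\RDer_{\cP}(A,A\ten_BM)[2]\bigr).
\]
\item The map $\Def_{\cP}(A,-)\to\Def^{\ctr}_{\cP}(A,-)$ is objectwise an inclusion of components, and is initial among maps from $\Def_{\cP}(A,-)$ to homogeneous functors. The same holds after restriction to animated or Artinian thickenings.
\item If $R\to B$ has a section in $\cN$, then
\[
 \Def^{\ctr}_{\cP}(A,R)\simeq\Tot\Lim_n\mathrm{B}G_A(\tau_{\le n}C^{\bt}(R)),
\]
where $\mathrm{B}$ denotes the classifying space.
\item If $\Lambda$ is an ordinary ring, $\cQ=\Mod_{\Lambda}$ and $R$ is animated, then $\Def^{\ctr}_{\cP}(A,R)$ is the fibre over $A$ of
\[
 \Alg_{\cP}(\cD^{\ctr}(R))\to\Alg_{\cP}(\cD^{\ctr}(B)).
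\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{subhomlemma} and Theorem \ref{homogthm}, $\cQ^{\ctr}$ is homogeneous. By Proposition \ref{descentprop}, $\cQ_R\to\cQ^{\ctr}(R)$ is a monomorphism. The functor $\Alg_{\cP}$ preserves pullbacks, and hence monomorphisms, as does passage to fibres over $A$. Thus $\Def^{\ctr}_{\cP}(A,-)$ is homogeneous and contains $\Def_{\cP}(A,-)$ as a union of components, and both are contractible at $B$. These properties persist on restriction to the variants of Remark \ref{variantrmk}, so Proposition \ref{recogprop} gives (2).

Homogeneity and the inclusion of components now give
\[
 \Def^{\ctr}_{\cP}(A,B\oplus M)\simeq\Omega\Def^{\ctr}_{\cP}(A,B\oplus M[1])\simeq\Omega\Def_{\cP}(A,B\oplus M[1])=\Omega^{\infty}\bT(B,A,M).
\]
The fibre sequence follows from homogeneity applied to $R'=R\by_{B\oplus M[1]}B$, which completes (1).

Thickenings equipped with a section form the category $\cN$ for $\Lambda=B$. On it, $\mathrm{B}G_A$ is the component of the trivial deformation in $\Def^{\ctr}_{\cP}(A,-)$, so (3) follows from Proposition \ref{recogprop}. Finally, (4) is the result of applying $\Alg_{\cP}$ to Corollary \ref{comparecor}.
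\end{proof}

Now let $\Lambda$ be a complete local Noetherian ring with residue field $B=k$. A \emph{formal moduli problem} is a homogeneous functor $X$ from Artinian animated (resp.\ $\bE_\infty$) thickenings to small spaces, with $X(k)$ contractible. Brantner and Mathew \cite[\S\S 1.2 and 6]{BM} prove that these form an $\infty$-category equivalent to that of partition (resp.\ spectral partition) Lie algebras relative to $\Lambda$. The $k$-module underlying the Lie algebra of $X$ is its tangent complex, the spectrum with spaces $X(k\oplus k[n])$.

We can also use such an $X$ as a base. Set $\cQ^{\ctr}(X):=\Lim_{(R,x)}\cQ^{\ctr}(R)$, with the limit taken over Artinian $R$ equipped with $x\in X(R)$, and let $\Def^{\ctr}_{\cP}(A,X)$ be the fibre of $\Alg_{\cP}(\cQ^{\ctr}(X))\to\Alg_{\cP}(\cQ_k)$ over $A$. For $X=\map(R,-)$, this is $\Def^{\ctr}_{\cP}(A,R)$.

\begin{corollary}\label{liecor}
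For $\Lambda$ and $k$ as above, of any characteristics, $\RDer_{\cP}(A,A)[1]$ underlies a canonical partition (resp.\ spectral partition) Lie algebra $\fg_A$ relative to $\Lambda$. For every formal moduli problem $X$, with Lie algebra $\fh_X$, there is a natural equivalence
\[
 \Def^{\ctr}_{\cP}(A,X)\simeq\map(\fh_X,\fg_A).
\]
\end{corollary}
\begin{proof}
By Theorem \ref{mainthm}(1) and Lemma \ref{factorlemma}, $\Def^{\ctr}_{\cP}(A,-)$ takes small values, and restricts to a formal moduli problem with tangent complex $\RDer_{\cP}(A,A)[1]$. Let $\fg_A$ be its Lie algebra. Then $\map(\fh_X,\fg_A)\simeq\Lim_{(R,x)}\Def^{\ctr}_{\cP}(A,R)$. This is $\Def^{\ctr}_{\cP}(A,X)$, because $\Alg_{\cP}$ preserves limits and the indexing category, having terminal object $k$, is weakly contractible.
\end{proof}

\begin{remark}[Characteristic $0$]\label{char0rmk}
The proofs of Theorem \ref{mainthm}(1)--(3) and Corollary \ref{liecor} use nothing about $\Tens$ and $\cQ$ beyond Lemma \ref{subhomlemma}. When $\Lambda=B=k$ is a field of characteristic $0$, they therefore apply equally in the $\infty$-category of coloured dg (pr)operads, with $\cQ_R=\cQ\ten R$ and $\Alg_{\cP}=\map(\cP,-)$. This is the setting of \cite[\S 3]{Pri}.

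There, the Maurer--Cartan construction of \cite[Definition 3.7]{Pri} is right Quillen by \cite[Proposition 3.16]{Pri}, and so is homogeneous on Artinian thickenings. It contains $\cQ\ten R$ as a full sub(pr)operad, with equality for $R=k$, so Proposition \ref{recogprop} identifies it with our $\cQ^{\ctr}$. The pro-Artinian $\bZ$-graded bases of \cite{Pri} model formal moduli problems $X$ by \cite{Pri10}, and both constructions send colimits of these to limits over $\cQ$. Thus \cite[Theorem 3.19]{Pri} concerns the same spaces as Corollary \ref{liecor} in this case, and identifies $\fg_A[-1]$ with the convolution DGLA.
\end{remark}

As in \cite[Corollary 3.21]{Pri}, nothing is added for bounded below algebras. Here this follows from Lurie's patching theorem for connective modules.

\begin{corollary}\label{bddcor}
Let $\cQ=\Mod_{\Lambda}$, and let $\cP$ be a coloured prop or an operad as in Examples \ref{structex}. If each $B$-module underlying $A$ is bounded below, then $\Def_{\cP}(A,R)\simeq\Def^{\ctr}_{\cP}(A,R)$ for all $R\in\cN^{\flat}$.
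\end{corollary}
\begin{proof}
The functor $R\mapsto\Mod_R^{\mathrm{cn}}$ of connective modules is homogeneous \cite[Theorem 16.2.0.2]{SAG}. If an object of $\Mod^{\ctr}(R)$ has connective reduction, then its components over all the $\tau_{\le n}C^m(R)$ are connective, being base changes of that reduction. By Proposition \ref{descentprop}, it thus lies in $\Mod_R^{\mathrm{cn}}$. Shifting, we see that the objects underlying any contraderived deformation of $A$ lie in the full tensor subcategory $\Mod_R\subset\Mod^{\ctr}(R)$, so the deformation is derived.
\end{proof}

Some such hypothesis is needed. The doubly infinite complex $\ldots\xrightarrow{p}\bZ/p^2\xrightarrow{p}\bZ/p^2\xrightarrow{p}\ldots$ is a contraderived lift of $\bigoplus_{i\in\bZ}\bF_p[i]$, but it is acyclic, so it is not a derived lift.

\subsection{Maurer--Cartan elements}\label{mcsn}

Let $\Lambda$ be an ordinary ring and $\cQ=\Mod_{\Lambda}$. Let $\cP$ be a $\Sigma$-cofibrant dg operad over $\Lambda$ such that dg $\cP\ten B$-algebras carry the projective model structure; any cofibrant $\cP$ will do. Then the localisation of the category of dg $\cP\ten B$-algebras at quasi-isomorphisms is the $\infty$-category of $\cP$-algebras in $\Mod_B$, in the sense of Examples \ref{structex}(2) \cite{Hau}.

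We may thus take $A$ to be a cofibrant dg algebra with underlying graded algebra $\cP(V)\ten B$, for a graded free $\Lambda$-module $V$. Write $L(M):=\DDer_{\cP}(A,A\ten_BM)$ for the complex of strict derivations. By Remark \ref{derrmk}, sending $u$ to $\id+u$ gives an isomorphism
\begin{equation}\label{pi0eq}
 \rH^0L(M)\cong\pi_0G_A(B\oplus M).
\end{equation}

\begin{definition}
Let $R$ be a cdga with a surjection $R\to B$ whose kernel $\m(R)$ is nilpotent. Define $\mc(A,R)$ to be the set of differentials which make $\cP(V)\ten R$ a dg $\cP\ten R$-algebra and reduce to $d_A$. Let $\Gg(A,R)$ be the group of graded $\cP\ten R$-algebra automorphisms of $\cP(V)\ten R$ which reduce to the identity. It acts by conjugation, and we set $\Del(R):=[\mc(A,R)/\Gg(A,R)]$.
\end{definition}

When $R$ is a $B$-algebra, $\mc(A,R)$ is the set of $\omega\in L(\m(R))^1$ with $[d,\omega]+\omega\circ\omega=0$.

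\begin{theorem}\label{mcthm}
Let $R$ be an ordinary $\Lambda$-algebra, or more generally a simplicial one with $N_iR=0$ for $i\gg0$, equipped with a surjection to $B$ with nilpotent kernel. Then there is a natural map $\Del(NR)\to\Def^{\ctr}_{\cP}(A,R)$ which is bijective on $\pi_0$ and surjective on each $\pi_1$. In particular,
\[
 \pi_0\Def^{\ctr}_{\cP}(A,R)\cong\mc(A,NR)/\Gg(A,NR).
\]
\end{theorem}
\begin{proof}
From now on, $R$ denotes a cdga as in the definition. Let $\fD(R)$ be the fibre of $\Alg_{\cP}(\cD^{\ctr}(R))\to\Alg_{\cP}(\cD^{\ctr}(B))$ over $A$. For graded-projective $X$ and a cofibrant complex $E$ of $\Lambda[\Sigma_n]$-modules, the strict orbits $E\ten_{\Sigma_n}X^{\ten n}$ compute homotopy orbits in $\cD^{\ctr}(R)$: this holds for $E=\Lambda[\Sigma_n]$, and passes to sums, shifts, cones and retracts. So strict $\cP$-algebras give $\cP$-algebras in $\cD^{\ctr}(R)$, and we have a natural map $\phi_R\co\Del(R)\to\fD(R)$. By Theorem \ref{mainthm}(4), it suffices to show that its fibres are (non-empty and) connected.

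Both functors send strict pullbacks along surjections $S\to U$ to homotopy pullbacks. For $\fD$, this is Theorem \ref{milnorthm}. For $\Del$, it holds because $\mc$ and $\Gg$ preserve pullbacks and $\Gg(A,S)\to\Gg(A,U)$ is surjective, by freeness and nilpotence.

First take $R=B\oplus M$, so that $\Del(R)=[\rZ^1L(M)/L(M)^0]$. Both functors preserve finite products in $M$, so $\phi_R$ is a map of grouplike $H$-spaces. It is surjective on $\pi_1$ by \eqref{pi0eq}. The exact sequence $0\to M\to\cone(\id_M)\to M[1]\to0$ gives compatible fibre sequences for $\Del$ and $\fD$. The middle term is contractible for $\fD$ by Proposition \ref{invprop}. For $\Del$ it is connected, and its fundamental group maps onto the coboundaries in $\rZ^0L(M[1])$. Hence $\pi_0\phi_R$ is the composite
\[
 \pi_0\Del(B\oplus M)\cong\rH^0L(M[1])\cong\pi_1\fD(B\oplus M[1])\cong\pi_0\fD(B\oplus M).
\]

In general we filter by powers of $\m(R)$. It is then enough to show that
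\[
 \psi\co\Del(R')\to\Del(R)\by_{\fD(R)}\fD(R')
\]
has connected fibres whenever $R'\to R$ is surjective with kernel $M$ and $\m(R')M=0$. Fix $\delta\in\Del(R)$. If $\delta$ lifts to $\Del(R')$, then the isomorphism $R'\by_RR'\cong R'\by_B(B\oplus M)$ identifies the restriction of $\psi$ over $\delta$ with $\phi_{B\oplus M}$, which has connected fibres. It remains to show that $\delta$ lifts whenever $\phi_R(\delta)$ does.

For this we use the standard cone construction. Let $\tilde R$ be the cone of $M\to R'$, regarded as a cdga with $\m(\tilde R)\cdot M[1]=0$. There are surjections $\tilde R\to R$ and $\tilde R\to B\oplus M[1]$, with $R'=\tilde R\by_{B\oplus M[1]}B$. The first has kernel $\cone(\id_M)$, which is annihilated by $\m(\tilde R)$. Lift $\delta$ to a derivation over $\tilde R$ by choosing its values on $V$. The square of the lift is a cocycle in the contractible complex $L(\cone(\id_M))$, so we can correct the lift to an element $\tilde\delta\in\mc(A,\tilde R)$.

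Since $\fD(\tilde R)\simeq\fD(R)$ and $\phi_R(\delta)$ lifts to $\fD(R')$, the image of $\tilde\delta$ in $\pi_0\fD(B\oplus M[1])$ is trivial. By the first case, so is its image in $\pi_0\Del(B\oplus M[1])$. Therefore $\tilde\delta$, and hence $\delta$, lifts to $\Del(R')$.
\end{proof}

\begin{remark}\label{charprmk}
In characteristic $p$, the gauge group is not determined by the DGLA of derivations, so the partition Lie algebra in Corollary \ref{liecor} cannot be replaced by that DGLA. Take $\Lambda=B=\bF_p$. Regard $E_1=\bF_p\by\bF_p$ and $E_2=\bF_p[x]/x^2$ as operads concentrated in arity $1$, and let $A_i$ be the free $E_i$-module of rank $1$. Both DGLAs $\RDer_{E_i}(A_i,A_i)$ are abelian of dimension $2$, concentrated in degree $0$. For $R=\bF_p[t]/t^{p+1}$ with maximal ideal $\m$, the groups $G_{A_i}(R)=1+E_i\ten\m$ are $(1+\m)^2$ and $(1+\m)\by\m$. Their subgroups of $p$th powers have orders $p^2$ and $p$, so the two deformation functors are inequivalent.
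\end{remark}

\begin{thebibliography}{DAGX}

\bibitem[BB]{BB} O. Ben-Bassat and J. Block, \emph{Milnor descent for cohesive dg-categories}, arXiv:1201.6118.

\bibitem[BCN]{BCN} L. Brantner, R. Campos and J. Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem[Bec]{Bec} H. Becker, \emph{Models for singularity categories}, Adv. Math. 254 (2014).

\bibitem[BM]{BM} L. Brantner and A. Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[BMN]{BMN} L. Brantner, K. Magidson and J. Nuiten, \emph{Formal integration of derived foliations}, arXiv:2502.05257.

\bibitem[Car]{Car} G. Carlsson, \emph{Derived completions in stable homotopy theory}, J. Pure Appl. Algebra 212 (2008).

\bibitem[CL]{CL} X.-W. Chen and J. Le, \emph{Deriving Milnor's theorem on pullback rings}, arXiv:2004.05899.

\bibitem[DAGX]{DAGX} J. Lurie, \emph{Derived algebraic geometry X: formal moduli problems}, 2011.

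\bibitem[ELO]{ELO} A. I. Efimov, V. A. Lunts and D. O. Orlov, \emph{Deformation theory of objects in homotopy and derived categories I: general theory}, Adv. Math. 222 (2009).

\bibitem[Goo]{Goo} T. G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, Vol. II}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[GY]{GY} G. Ginot and S. Yalin, \emph{Derived deformation theory of algebraic structures}, arXiv:1910.07255.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Hau]{Hau} R. Haugseng, \emph{Algebras for enriched $\infty$-operads}, arXiv preprint, 2019.

\bibitem[HH]{HH} Y. Harpaz and T. Hoang, \emph{Deformation theory and cotangent complex of dg operads}, arXiv:2602.07353.

\bibitem[Hin]{Hin} V. Hinich, \emph{Deformations of homotopy algebras}, Comm. Algebra 32 (2004).

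\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[Mar]{Mar} S. Marlasca Aparicio, \emph{Nilpotent deformation theory via ultrasolid algebra}, arXiv:2610.20801.

\bibitem[Mat]{Mat} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[Mil]{Mil} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. 72, Princeton Univ. Press, 1971.

\bibitem[Pos]{Pos} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011).

\bibitem[Pri1]{Pri10} J. P. Pridham, \emph{Unifying derived deformation theories}, Adv. Math. 224 (2010).

\bibitem[Pri2]{Pri} J. P. Pridham, \emph{Derived derivations govern contraderived deformations of dg algebras over dg (pr)operads}, arXiv preprint, 2025.

\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

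\bibitem[Ver]{Ver} M. Verstraete, \emph{Pre-Lie algebras up to homotopy with divided powers and homotopy of operadic mapping spaces}, arXiv:2507.03632.

\end{thebibliography}

\end{document}
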